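\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{(\mathcal E)}
\newcommand{\W}[1]{\mathcal T_{\widehat{#1}}}

\title{A short resolution of the functional equation\\
of the Spence--Kummer web. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} {\small Pirio and Robert showed that the equation in nine
unknown functions underlying Kummer's trilogarithm identity has a
$36$-dimensional space of local holomorphic solutions. We give a short
proof, to be checked by hand, with an explicit basis at every regular
point. Fifteen of the solutions come from the orthogonality of the four
characters of $\{\pm1\}^2$, and the two trilogarithmic ones follow by a
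summation. We then recover the exceptional webs and the characterization
of $\Li_3$ attached to this equation.}
\end{quote}

\section{Introduction}

The trilogarithm identity found by Spence and by Kummer (see \cite{Lew})
has the nine arguments
\begin{align*}
U_1&=x, & U_2&=y, & U_3&=\frac xy,\\
U_4&=\frac{1-y}{1-x}, & U_5&=\frac{x(1-y)}{y(1-x)}, & U_6&=xy,\\
U_7&=\frac{x(1-y)}{x-1}, & U_8&=\frac{1-y}{y(x-1)}, &
U_9&=\frac{x(1-y)^2}{y(1-x)^2}.
\end{align*}
With $KG=2\sum_{n\neq3,6,9}G(U_n)-G(U_3)-G(U_6)-G(U_9)$, it states that
for $0<x<y<1$
\[
K\Li_3=2\zeta(3)-\log^2y\,\log\frac{1-y}{1-x}
+\frac{\pi^2}3\log y+\frac13\log^3y. \tag{$\mathcal K_3$}
\]
Allowing a different function for each argument leads to the equation
\[
F_1(U_1)+F_2(U_2)+\dots+F_9(U_9)=0. \tag{$\mathcal E$}
\]
Let $S\subset\C^2$ be the set of points where some $U_n$ has a pole or
some $dU_n\wedge dU_{n'}$ with $n\ne n'$ vanishes. For $\omega\notin S$,
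let $\mathcal S_\omega$ be the space of $9$-tuples of holomorphic germs
$F_n$ at $U_n(\omega)$ which satisfy $\E$ near $\omega$. We reprove the
main result of \cite{Pi1}.

\begin{theo}
For every $\omega\in\C^2\setminus S$, the space $\mathcal S_\omega$ has
dimension $36$. A basis is formed by eight constant solutions and the
$28$ identities \eqref{e1}--\eqref{e11} below.
\end{theo}

In \cite{Pi1}, Pirio lists $28$ non-constant solutions and omits the
verification that they are solutions and that they are independent. In
\cite{Pi2} he develops methods for finding them, by differential
elimination and by monodromy. Robert \cite{Rob} obtained the theorem
independently. Pereira \cite{Per} relates the solutions to the topology
of the non-Fano arrangement of lines, which is also the setting of
Shiraishi's proof of $(\mathcal K_3)$ in \cite{Shi}.

Part 2 contains the whole proof and relies on no outside result. As in
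\cite{Pi1}, we show that Bol's upper bound is attained. The gain is in
the two steps omitted there. One two-line expansion, $(*)$, yields all the
solutions except eleven elementary ones, and independence comes down to
differentiating a few functions of one variable three times. No table of
solutions has to be checked, no matrix has to be reduced, and no branch
constants appear. Part 3, which the proof does not need, derives the two
applications of \cite{Pi1} from our basis.

\medskip\noindent{\bf Remark:} Several ingredients are borrowed. The model
by six pencils of lines and three pencils of conics is known
(\cite{Pi2,Per}; see \cite{Pi3} for its form on Cayley's cubic). So is the
use of iterated integrals vanishing at the base point \cite{Pi2,Per,PP}.
Obtaining trilogarithmic identities from five-term relations multiplied by
logarithms is a classical idea \cite{Lew,Gon}. Testing independence on the
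components along the non-linear foliations is done for other webs in
\cite{FMP}. I have not seen $(*)$ or the proof of Lemma~\ref{indep}
elsewhere; I know \cite{Rob} only at second hand.

\section{Resolution of $\E$ for holomorphic germs}

We begin with Bol's bound and its standard proof \cite{BB,PP}.

\begin{prop}\label{bol}
Let $V_1,\dots,V_N$ be holomorphic germs at $\omega\in\C^2$ whose
differentials at $\omega$ are pairwise independent. The holomorphic
solutions of $\sum F_n(V_n)=0$ form a space of dimension at most
$N(N-1)/2$.
\end{prop}

\begin{proof}
Filter the solutions by the least order of vanishing of their components.
If each $F_n$ vanishes to order at least $h$ at $V_n(\omega)$, the $h$-th
Taylor coefficients $c_n$ satisfy $\sum c_n\,dV_n(\omega)^h=0$. By
Vandermonde's determinant, these $N$ binary forms of degree $h$ have rank
$\min(N,h+1)$. So the $h$-th graded piece has dimension at most
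$\max(0,N-1-h)$. Now sum over $h\ge0$.
\end{proof}

The constant solutions of $\E$ form a space of dimension $8$. It therefore
suffices to find $28$ solutions which are independent modulo constants.

\paragraph{Notation.} The four functions
\[
z_0=x(y-1),\qquad z_1=1-y,\qquad z_2=x-1,\qquad z_3=y(1-x)
\]
have sum zero. Throughout, $p,q$ are distinct elements of $\{0,1,2,3\}$
and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Put
$u_{pq}=-z_p/z_q$ and $v_i=z_0z_i/(z_jz_k)$. Then
\begin{gather*}
(U_1,\dots,U_9)=(u_{01},u_{32},v_2,u_{12},u_{03},v_3,u_{02},u_{13},v_1),\\
1-u_{pq}=\frac{z_p+z_q}{z_q},\qquad
1-v_i=\frac{(z_0+z_j)(z_0+z_k)}{z_jz_k}.
\end{gather*}

Fix $\omega\notin S$. The $z_p$ and the $z_p+z_q$ vanish only on the
curves $y=0$, $x=1$, $x=0$, $y=1$, $x=y$ and $xy=1$. These lie in $S$: the
first two are poles, and along each of the others two of the $U_n$ are
constant. So we may define $\lambda_p$ and $\mu_{pq}$ as the primitives of
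$d\log z_p$ and $d\log(z_p+z_q)$ which vanish at $\omega$. Since
$\sum z_p=0$, we have $\mu_{0i}=\mu_{jk}$.

To a germ $w$ with $w(\omega)\neq0,1$ we attach five holomorphic functions
of $w$, all primitives being taken to vanish at $\omega$:
\begin{gather*}
\ell=\int d\log w,\qquad m=\int d\log\frac{(1-w)^2}{w},\qquad
a=\int d\log\frac{1+\sqrt w}{1-\sqrt w},\\
r=\int(\ell\,dm-m\,d\ell),\qquad t=\int r\,d\ell .
\end{gather*}
Replacing $w$ by $1/w$ changes the signs of $\ell,r$ and preserves $m,t$.
We write $\ell_{pq},m_{pq},r_{pq},t_{pq}$ when $w=u_{pq}$, and
$L_i,M_i,R_i,T_i,A_i$ when $w=v_i$. Thus
\begin{align*}
\ell_{pq}&=\lambda_p-\lambda_q, &
m_{pq}&=2\mu_{pq}-\lambda_p-\lambda_q,\\
L_i&=\lambda_0+\lambda_i-\lambda_j-\lambda_k, &
M_i&=2\mu_{0j}+2\mu_{0k}-\lambda_0-\lambda_1-\lambda_2-\lambda_3 .
\end{align*}
Since $v_2v_3=x^2$ and $v_1=(v_2-2x+v_3)/(1-x)^2$, we can choose the
square roots so that
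\[
\sqrt{v_2}\sqrt{v_3}=x,\qquad
\sqrt{v_1}=\frac{\sqrt{v_2}-\sqrt{v_3}}{1-\sqrt{v_2}\sqrt{v_3}} .
\]
Finally, $Q_i$ is the set of the four pairs $(p,q)\in\{0,i\}\times\{j,k\}$.

\begin{prop}\label{list}
The following $28$ identities hold near $\omega$. Ten involve only the
$u_{pq}$:
\begin{align}
\ell_{jk}&=\ell_{0k}-\ell_{0j} &&(i=1,2,3),\label{e1}\\
m_{jk}&=m_{0i}+\ell_{0j}+\ell_{0k}-\ell_{0i} &&(i=1,2,3),\label{e2}\\
\textstyle\sum_{p\neq q}u_{pq}&=1 &&(q=0,1,2,3).\label{e3}
\end{align}
For each $i$, five involve $v_i$:
\begin{align}
2L_i&=\textstyle\sum_{Q_i}\ell_{pq},\label{e4}\\
2M_i&=\textstyle\sum_{Q_i}m_{pq},\label{e5}\\
L_i^2&=\textstyle\sum_{Q_i}\ell_{pq}^2-\ell_{0i}^2-\ell_{jk}^2,\label{e6}\\
L_iM_i&=\textstyle\sum_{Q_i}\ell_{pq}m_{pq}+\ell_{0i}^2-\ell_{jk}^2,
\label{e7}\\
R_i&=\textstyle\sum_{Q_i}r_{pq}.\label{e8}
\end{align}
Three involve all the $v_i$:
\begin{align}
L_1R_1+L_2R_2+L_3R_3&=2\textstyle\sum_{p<q}\ell_{pq}r_{pq},\label{e9}\\
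T_1+T_2+T_3&=2\textstyle\sum_{p<q}t_{pq},\label{e10}\\
A_1&=A_2-A_3.\label{e11}
\end{align}
\end{prop}

As $u_{qp}=1/u_{pq}$, every term is a function of a single $U_n$. So each
identity is an element of $\mathcal S_\omega$, the constant in \eqref{e3}
being put in $F_1$.

\begin{proof}
Identities \eqref{e1}--\eqref{e3} are immediate, and \eqref{e11} is the
subtraction formula for $\tanh$.

Identify $Q_i$ with $\{\pm1\}^2$ by setting $\varepsilon=1,-1$ for
$p=0,i$ and $\eta=1,-1$ for $q=j,k$. Then $\mu_{pq}$ is $\mu_{0j}$ or
$\mu_{0k}$ according as $\varepsilon\eta$ is $1$ or $-1$, so that
\[
\begin{aligned}
2\ell_{pq}&=L_i+\varepsilon\,\ell_{0i}-\eta\,\ell_{jk},\\
2m_{pq}&=M_i-\varepsilon\,\ell_{0i}-\eta\,\ell_{jk}
+2\varepsilon\eta\,(\mu_{0j}-\mu_{0k}).
\end{aligned}\tag{$*$}
\]
The characters $1,\varepsilon,\eta,\varepsilon\eta$ are orthogonal on
$Q_i$, with square norm $4$. This gives \eqref{e4}--\eqref{e7}, and also
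\[
\textstyle\sum_{Q_i}\ell_{pq}\,dm_{pq}-L_i\,dM_i
=\ell_{jk}\,d\ell_{jk}-\ell_{0i}\,d\ell_{0i}
=\sum_{Q_i}m_{pq}\,d\ell_{pq}-M_i\,dL_i .
\]
The equality of the two outer members is the differential of \eqref{e8}.

Now substitute \eqref{e8} in $\sum L_iR_i$. Let $\{p',q'\}$ be the
complement of $\{p,q\}$. Two of the three partitions $0i|jk$ separate $p$
from $q$, namely $pp'|qq'$ and $pq'|qp'$. Since $r_{qp}=-r_{pq}$, the total
coefficient of $r_{pq}$ is
\[
(\lambda_p+\lambda_{p'}-\lambda_q-\lambda_{q'})
+(\lambda_p+\lambda_{q'}-\lambda_q-\lambda_{p'})=2\ell_{pq}.
\]
This is \eqref{e9}. The same substitution in $\sum R_i\,dL_i$ gives the
differential of \eqref{e10}.
\end{proof}

\begin{lem}\label{indep}
Near any $w_0\neq0,1$, the following functions of $w$ are linearly
independent:
\[
1,\ \ell,\ \ell^2,\qquad m,\ \ell m,\ r,\ t,\ \ell r,\qquad a,\ w,\ 1/w .
\]
\end{lem}

\begin{proof}
Take $\ell$ as the variable, so that $w=w_0e^\ell$. We must show that the
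third derivatives of the last eight functions are independent. Put
$\varphi=m''=-2w/(1-w)^2$. Since $r''=\ell\varphi$, these derivatives are
\[
\varphi',\quad 3\varphi+\ell\varphi',\quad \varphi+\ell\varphi',\quad
\ell\varphi,\quad 4\ell\varphi+\ell^2\varphi',\qquad a''',\quad w,\quad -1/w .
\]
They are visibly independent, provided that $\varphi,\varphi',a''',w,1/w$
are independent over $\C[\ell]$. These five functions are meromorphic on
$\C$ with period $4\pi\sqrt{-1}$. A polynomial in $\ell$ whose coefficients
have a common period vanishes only if its coefficients do, so independence
over $\C$ is enough. Now $a'''=(\sqrt w/(1-w))''$ is non-zero and changes
sign under $\ell\mapsto\ell+2\pi\sqrt{-1}$, which preserves the other four.
Among those, $\varphi$ and $\varphi'$ have poles of orders $2$ and $3$,
while $w$ and $1/w$ are entire and not proportional.
\end{proof}

\begin{proof}[Proof of the Theorem]
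Suppose that a linear combination of the $28$ solutions has constant
components. Its component along $v_i$ is a combination of $L_i$, $M_i$,
$L_i^2$, $L_iM_i$, $R_i$, $L_iR_i$, $T_i$, $A_i$, and each of these occurs
in just one identity. By Lemma~\ref{indep}, the coefficients of
\eqref{e4}--\eqref{e11} vanish. Each of $\ell_{jk}$, $m_{jk}$, $u_{pq}$
occurs in just one of the ten remaining identities, so by the same lemma
their coefficients vanish too. Hence $\dim\mathcal S_\omega\geq8+28$, and
Proposition~\ref{bol} gives equality.
\end{proof}

\noindent{\bf Remark:} Let $\rho=\Li_2(w)+\frac12\log w\log(1-w)$ be Rogers'
dilogarithm. Then $r=4\rho$ modulo $1,\ell,m$, and
$t=6\Li_3-2\log w\,\Li_2$ modulo $1,\ell,m,\ell^2,\ell m,r$. So \eqref{e8}
is Abel's five-term relation, and \eqref{e10} is a homogeneous form of
$(\mathcal K_3)$.

\section{Applications}

Both propositions of this part are due to Pirio \cite{Pi1}. Background on
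webs can be found in \cite{BB,PP}.

\subsection{Application to planar webs}

The rank of an $N$-web is the dimension of the space of solutions of its
functional equation, modulo constants. By Proposition~\ref{bol} it is at
most $(N-1)(N-2)/2$. The web is exceptional if it attains this bound and is
not linearizable. Let $\mathcal K$ be the web defined by $U_1,\dots,U_9$,
and $\W{J}$ the subweb obtained by deleting the indices in $J$. In the
projective plane $\sum z_p=0$, the $u_{pq}$ define pencils of lines and the
$v_i$ pencils of conics.

\begin{prop}
The webs $\mathcal K$, $\W{69}$, $\W{679}$ and $\W{248}$ are exceptional,
and the last two are inequivalent. The web $\W{369}$ is hexagonal and has
maximal rank.
\end{prop}

\begin{proof}
\emph{Ranks.} The web $\mathcal K$ has rank $28$. The web $\W{369}$ carries
the ten relations \eqref{e1}--\eqref{e3}, and it is hexagonal because it
consists of pencils of lines. Adding \eqref{e4}--\eqref{e8} for $i=2$ gives
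$15$ relations for $\W{69}$. Their components along $w=U_7=u_{02}$ lie,
modulo constants, in the span of $\ell,m,w,1/w,\ell^2$. So $\W{679}$ has
rank $15-5=10$. In the same way its subweb $\W{3679}$ has rank $10-4=6$.

The web $\W{248}$ is defined by the $u_{0i}$ and the $v_i$. It carries
\eqref{e3} for $q=0$, the relation \eqref{e11}, and
\begin{gather*}
L_i=\ell_{0j}+\ell_{0k}-\ell_{0i},\qquad M_i=m_{0j}+m_{0k}+\ell_{0i},\\
\textstyle\sum R_i=2\sum r_{0i},\qquad
\sum L_i(L_i+M_i)=2\sum\ell_{0i}(\ell_{0i}+m_{0i}).
\end{gather*}
The last two come from summing \eqref{e8}, and \eqref{e6} plus \eqref{e7},
over $i$. By Lemma~\ref{indep}, these ten relations are independent, and
their components along each foliation span a space of dimension $5$. So
$\W{248}$ has rank $10$ and all its $5$-subwebs have rank $5$. This
distinguishes it from $\W{679}$.

\emph{Non-linearizability.} We use the classical criterion (see
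\cite{PP}), in the affine coordinates $X_i=u_{i0}$, where
$X_1+X_2+X_3=1$. Pulling back the equation of straight lines shows that all
the leaves of a linearizable web satisfy one equation
$X_1'X_2''-X_2'X_1''=C$, where $C$ is a cubic form in the velocity with
coefficients depending on the point. This form vanishes in the direction
of each pencil of lines of the web. Four such pencils force $C=0$, which
rules out conics as leaves. This settles the first three webs.

For $\W{248}$ we get $C=\kappa X_1'X_2'X_3'$ for some function $\kappa$. A
leaf $X_jX_k=cX_i$ of $v_i$ is an orbit of $X_j'=X_j+c$, $X_k'=-X_k-c$.
Along it, $X_i'=X_k-X_j$ and $C=X_j'X_k''-X_k'X_j''=-2X_j'X_k'$. Hence
$\kappa\,(X_j-X_k)=2$ for each $i$, and summing over $i$ gives $0=6$.
\end{proof}

\subsection{Application to the characterization of $\Li_3$}

For real $w<1$ we define $\rho$ with $\log|w|$ in place of $\log w$, and put
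\[
\mathcal L_3=\Li_3-\log|w|\,\Li_2-\tfrac13\log^2|w|\log(1-w)
=-\tfrac23\int_0^w\log|w|\,d\rho,
\qquad g=\mathcal L_3-\tfrac29\zeta(3).
\]
We need the following regularity statement, which is in \cite{Pi1}. The
arguments we use for it are standard (compare \cite{Jar}).

\begin{lem}\label{reg}
Measurable solutions of $\E$ near $\omega\in\mathbb R^2\setminus S$ are
analytic.
\end{lem}

\begin{proof}
Work in a small rectangle in the coordinates $(U_1,U_2)$. On the segments
$U_1=\mathrm{const}$, the other $U_n$ have derivatives bounded away from
zero. The sets $\{|F_n|>N\}$ have small measure for large $N$, so every
segment contains a point where $|F_n(U_n)|\le N$ for all $n\neq1$. Hence
$F_1$ is locally bounded, and likewise every $F_n$.

Integrate $\E$ along the segments against a bump function of $U_2$, taking
$U_n$ as the variable of integration in the $n$-th term. This expresses
$F_1$ by integrals of the other $F_n$ against smooth kernels. So $F_1$ is
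smooth, and likewise every $F_n$.

The nine forms $(dU_n)^8$ are independent. The eighth derivatives of $\E$
therefore express the $F_n^{(8)}(U_n)$ linearly in terms of the
$F_n^{(h)}(U_n)$ with $h\le7$. Along a line transverse to all the
foliations, the latter thus solve a linear differential system with
analytic coefficients.
\end{proof}

\begin{prop}
Let $\frac{\sqrt5-1}2<\epsilon_0<1$ and $\Delta=\{0<x<y<\epsilon_0\}$. Let
$G:(-\infty,1)\to\mathbb R$ be measurable and continuous at $0$. If $KG=0$
on $\Delta$, then $G$ is a multiple of $g$. Consequently, $\Li_3$ is the
only measurable solution of $(\mathcal K_3)$ on $\Delta$ which is
differentiable at $0$.
\end{prop}

\begin{proof}
\emph{Two real identities.} Repeat the proof of Proposition~\ref{list} on
$0<x<y<1$ with $\lambda_p=\log|z_p|$ and $\mu_{pq}=\log|z_p+z_q|$, and with
$\rho(U_n)$ in place of $r(U_n)$. Then \eqref{e8} holds up to constants
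added to its right side. Letting $x\to0$ and then $y\to1$ shows that they
are $0,\zeta(2),-\zeta(2)$ for $i=1,2,3$. Substitution in
$\sum L_i\,dR_i$ shows that $K\mathcal L_3$ is constant, and the same limit
gives the value $2\zeta(3)$. Substituting also in $\sum L_iR_i$, we obtain
\[
Kg=0,\qquad K(\rho\log|w|)=2\zeta(2)\log y .
\]

\emph{Analyticity.} Each $d\log U_n$ is $\sum\alpha_p\,d\lambda_p$, where
$\alpha$ is a permutation of $(1,-1,0,0)$ or $(1,1,-1,-1)$. Among vectors of
sum zero, only the multiples of $z$ give the zero form. So a tangency
occurs only where $z$ lies in a plane spanned by two such vectors, that is,
where some $z_p=0$ or $z_p=\pm z_q$. On $\Delta$ this leaves only the curve
$U_8=-1$. We have
\[
U_3(\Delta)=(0,1),\qquad U_7(\Delta)=(-\epsilon_0,0),\qquad
U_8(\Delta)=(-\infty,1-1/\epsilon_0),
\]
and the last two intervals overlap by the choice of $\epsilon_0$. By
Lemma~\ref{reg}, $G$ is analytic except possibly at $0$ and $-1$.

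\emph{The interval $(0,1)$.} Expand the solution $KG=0$ in our basis at a
point of $\Delta\setminus S$. The component along $U_3$ involves neither
$w$ nor $1/w$, and the one along $U_1$ does not involve $a$. By
Lemma~\ref{indep} and the remark in part 2, the restriction of $G$ to
$(0,1)$ is a combination of
\[
1,\quad \log(1-w),\quad \log w\log(1-w),\quad \rho,\quad \rho\log w,\quad g,
\]
the terms $\log w$ and $\log^2w$ being excluded by continuity at $0$. Write
$G=H+\beta\rho\log|w|+\delta g$, where $H$ is a combination of the first
four functions on $(0,1)$. Then $KH+\gamma\log y=0$, with
$\gamma=2\zeta(2)\beta$.

Expand this new solution in the basis. Its components $-H(v_i)$ show that
\eqref{e9} and \eqref{e10} do not occur, and that the coefficients of
\eqref{e7} and \eqref{e8} do not depend on $i$. In the sums of these
relations over $i$, the terms $\ell_{12}m_{12}$ and $r_{12}$ cancel. So the
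component $2H(u_{12})$ involves neither $\ell m$ nor $r$. As $0<u_{12}<1$,
this gives $H=c+b\log(1-w)$ on $(0,1)$.

\emph{The negative axis.} The equation now reads
\[
2H(U_7)+2H(U_8)=-\gamma\log y-5c-2b\log\frac{(1-y)(y-x)}{1-xy}.
\]
When $x\to y$, the left side tends to $2H(-y)+2H(-1/y)$, so $b=0$. The
functions $U_7,U_8$ are local coordinates on $\Delta$, and
$y=(1-U_7)/(1-U_8)$. Hence $2H+\gamma\log(1-w)$ is constant on
$U_7(\Delta)$, and $2H-\gamma\log(1-w)$ is constant on $U_8(\Delta)$. Since
these intervals overlap, $\gamma=0$ and $H=-5c/4$ on $(-\infty,0)$.
Continuity at $0$ forces $c=0$, so $G=\delta g$.

For the last assertion, apply this to the difference between a solution
and $\Li_3$, and note that $g(w)-g(0)\sim\frac13w\log^2|w|$ at $0$.
\end{proof}

\begin{thebibliography}{Bla-Bo}
\bibitem[Bla-Bo]{BB} W. Blaschke, G. Bol, \emph{Geometrie der Gewebe},
Springer, Berlin, 1938.
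\bibitem[FMP]{FMP} M. Falla Luza, D. Mar\'in, J.V. Pereira, \emph{New
exceptional webs of arbitrarily large order and a characterization of
pencils of conics}, arXiv:2612.29620.
\bibitem[Gon]{Gon} A.B. Goncharov, \emph{Geometry of configurations,
polylogarithms, and motivic cohomology}, Adv. Math. {\bf 114} (1995),
197--318.
\bibitem[Jar]{Jar} A. J\'arai, \emph{On regular solutions of functional
equations}, Aequationes Math. {\bf 30} (1986), 21--54.
\bibitem[Lew]{Lew} L. Lewin, \emph{Polylogarithms and Associated
Functions}, North-Holland, New York, 1981.
\bibitem[Per]{Per} J.V. Pereira, \emph{Resonance webs of hyperplane
arrangements}, arXiv:1004.0122.
\bibitem[Pe-Pi]{PP} J.V. Pereira, L. Pirio, \emph{An invitation to web
geometry}, arXiv:1107.0595.
\bibitem[Pi1]{Pi1} L. Pirio, \emph{Study of a functional equation
associated to the Kummer's equation of the trilogarithm. Applications},
arXiv:math/0206172.
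\bibitem[Pi2]{Pi2} L. Pirio, \emph{Abelian functional equations, planar
web geometry and polylogarithms}, arXiv:math/0212146.
\bibitem[Pi3]{Pi3} L. Pirio, \emph{Webs by conics on del Pezzo surfaces
and hyperlogarithmic functional identities}, arXiv:2212.02556.
\bibitem[Rob]{Rob} G. Robert, \emph{Relations fonctionnelles
polylogarithmiques et tissus plans}, preprint, Universit\'e Bordeaux 1,
2002.
\bibitem[Shi]{Shi} D. Shiraishi, \emph{Spence--Kummer's trilogarithm
functional equation and its underlying geometry}, arXiv:2307.09414.
\end{thebibliography}

\end{document}
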